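\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\mathbf p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\begin{document}

\title{Exact Reconstruction in Euclidean Distance Geometry Without Coherence Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tasissa and Lai showed that a semidefinite program recovers $n$ points in $\R^r$ from
$O(\nu nr\log^2 n)$ random distances if their Gram matrix has coherence $\nu$. In this paper, the same
program is analyzed for an arbitrary configuration. Let $k$ be the largest number of disjoint affine
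bases among the points and $g$ the smallest number of points off a hyperplane. The main result shows
that the true Gram matrix is, with high probability, the only feasible point at a sampling rate of
order $\log(r+1)/k+(\log g)/g$. Hence $O(n\log n+nr\log(r+1))$ distances suffice for all points in
general position, however coherent, and $O(\nu nr\log n)$ suffice under coherence $\nu$. In fixed or
slowly growing dimension the phase transition is located exactly. It occurs at the rate $(\log g)/g$,
below which no method succeeds. For points in general position, the program succeeds at the very
sample that gives every point $r+1$ known distances.
\end{abstract}

\section{Introduction}

In the Euclidean distance geometry (EDG) problem, one has to locate a set of points from some of their
mutual distances. Sensor network localization and molecular conformation are the standard examples.

Let $\p_1,\dots,\p_n$ affinely span $\R^r$, $r\ge1$, and have their centroid at the origin. Points may
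coincide. Let $M=[\langle\p_i,\p_j\rangle]$ be the Gram matrix and $\Omega$ the graph of measured pairs.
Tasissa and Lai \cite{TL} studied the program
\begin{align}
\text{minimize}\quad&\|X\|_*\nonumber\\
\text{subject to}\quad&X_{ii}+X_{jj}-2X_{ij}=\|\p_i-\p_j\|^2\quad(ij\in\Omega),\label{eq:sdp}\\
&X\mathbf 1=0,\quad X=X^T,\quad X\succeq0.\nonumber
\end{align}
Under three coherence conditions with parameter $\nu$, their main theorem gives recovery with probability
$1-n^{-\beta}$ from $O(\beta\nu nr\log^2n)$ uniform samples. A single distant point can force $\nu$ up to
order $n/r$, and the bound then says nothing. We show that \eqref{eq:sdp} needs no coherence assumption.
Its sample complexity is controlled by the affine dependencies among the points.

\paragraph{Related Work}
Later guarantees for EDG also assume coherence. Ghosh, Tasissa and K\"ummerle \cite{GTK} prove local
convergence of a reweighted least squares method from $O(\nu nr\log n)$ distances. The gradient methods of
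Li and Sun \cite{LS} and of Smith, Cai and Tasissa \cite{SCT} have bounds polynomial in a coherence parameter.
For completion from entries under coherence $\mu$, the bound $O(\mu nr\log^2n)$ of Chen \cite{Chen} was
improved by Ding and Chen \cite{DC}. The minimax order $\mu nr\log n$ was recently reached by Hariri
\cite{Har} and by Yan et al.\ \cite{Yan}. Corollary \ref{cor}(b) below is the EDG counterpart of these two
results, with a different proof. Yan et al.\ also analyze rank minimization through a support parameter
that is essentially our $k$. All these bounds contain the product $r\log n$, and none locates a sharp threshold.

Rigidity theory asks when the distances determine the points \emph{within $\R^r$}. For generic points and
fixed $r$, Lew, Nevo, Peled and Raz \cite{LNPR} prove that this happens when the minimum degree reaches
$r+1$. Arbitrary distinct points on a line are treated in \cite{GIMPS,MNPS}. Benjamini and Tzalik \cite{BT}
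show that affine subspaces containing almost all points are essentially the only obstruction, and that most
points of any configuration are determined; see also \cite{Barnes}. Such results do not make \eqref{eq:sdp}
exact, since its feasible set contains configurations of every dimension. We prove uniqueness in all
dimensions at once, a property known as universal rigidity. Its certificate is Connelly's positive
semidefinite stress matrix \cite{Con}.

\paragraph{Main Challenges}
The first difficulty is that the points may be badly conditioned. Stress matrices are preserved by
projective maps \cite{CG}, so we can pass to the balanced position of Barthe and Forster \cite{Barthe,For}.
The second difficulty is that a sharp threshold leaves no room for a union bound over all points in a matrix
concentration inequality. We therefore certify most of the points on a much sparser graph, of bounded
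average degree when $r$ is fixed and the points are in general position. The others are attached by
trilateration, as in \cite{ZSY}.

Three tools make the sparse construction possible. We modify the golfing scheme of Gross \cite{Gross} so
that each row draws samples in proportion to its current error. We prove a variant of the matrix Freedman
inequality \cite{Freed} in which the factor $\log n$ is traded for the deletion of a few rows. Deleting rows
follows \cite{AK,FO}, and our proof uses a barrier potential in the manner of \cite{BSS}. Finally, a
deterministic iteration turns the approximate certificate into an exact one.

\paragraph{Major Contributions}
\begin{enumerate}
\item Theorem \ref{thm:main} is a recovery guarantee for every configuration. In general position it
replaces $\nu nr\log^2n$ by $n\log n+nr\log(r+1)$. Under the assumptions of \cite{TL} it saves a factor
$\log n$ and two of the three coherence conditions.
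\item On each configuration with $g\ge2$, the guarantee is within a factor $O(\log(r+1))$ of what any
method needs. If $r\log(r+1)=o(\log g)$, the threshold is exactly $(\log g)/g$ (Theorem \ref{thm:sharp}).
\item For points in general position and $r\log(r+1)\le c\log n$, the program needs no more samples
than any other method, not even one (Theorem \ref{thm:hit}).
\end{enumerate}
Section \ref{sec:form} sets up the parameters and the sampling model. Section \ref{sec:proof} states and
proves the main result. Section \ref{sec:phase} treats the phase transition, and four auxiliary lemmas are
proved in the Appendix.

\paragraph{Notation}
Table \ref{tab} lists the notation. Logarithms are natural, and $c,C,C_1,C_2$ are positive absolute
constants. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

\begin{table}[h]
\caption{Notation}\label{tab}\centering
\begin{tabular}{|cl||cl|}\hline
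$d$ & $r+1$ & $\|\cdot\|$ & Euclidean or operator norm\\
$v_i$ & $(1,\p_i)\in\R^d$ & $\|\cdot\|_F,\ \|\cdot\|_*$ & Frobenius and nuclear norms\\
$a_i$ & row $i$ of a matrix $a$, as a column & $\|a\|_{2,\infty}$ & $\max_i\|a_i\|$\\
$e_i$ & standard basis vector & $[n]$ & $\{1,\dots,n\}$\\\hline
\end{tabular}
\end{table}

\section{Rigidity formulation}\label{sec:form}

\paragraph{Locked sets}
A graph \emph{locks} $K\subset[n]$ if every configuration $\p'$, in any dimension, that has the same edge
lengths as $\p$ also has the same distances between all points of $K$. A feasible matrix of \eqref{eq:sdp}
is the Gram matrix of a centered configuration with the edge lengths of $\p$. So $M$ is the only feasible
point exactly when $\Omega$ locks $[n]$.

\begin{lemma}[Trilateration]\label{lem:tri}
Suppose $K$ is locked and $v_i$ is in the span of the $v_j$ over the neighbors $j\in K$ of $i$. Then
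$K\cup\{i\}$ is locked.
\end{lemma}
\begin{proof}
After an isometry of a common ambient space, $\p'_j=\p_j$ on $K$. Write $\p_i=\sum\theta_j\p_j$ with
$\sum\theta_j=1$, summing over these neighbors. Then
$0=\sum\theta_j(\|\p_i'-\p_j\|^2-\|\p_i-\p_j\|^2)=\|\p'_i-\p_i\|^2$.
\end{proof}

\paragraph{Affine bases and coherence}
An affine basis is a set of $d$ indices whose vectors $v_i$ form a basis of $\R^d$.

\begin{definition}
The number $k$ is the largest size of a family of disjoint affine bases. The number $g$ is the smallest
number of indices $i$ with $\p_i$ off a hyperplane, over all affine hyperplanes of $\R^r$.
\end{definition}

Every basis has a point off each hyperplane. The points outside a largest family of bases lie in a
hyperplane. Hence
\begin{equation}\label{eq:kg}
1\le k\le g\le kd .
\end{equation}
For a subspace $F\subset\R^d$, let $n_F$ count the indices with $v_i\notin F$. The base packing theorem
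of Edmonds \cite{Edm} states that
\begin{equation}\label{eq:edm}
k=\Big\lfloor\min_{F\ne\R^d}\frac{n_F}{\codim F}\Big\rfloor .
\end{equation}
The points are in \emph{general position} if any $d$ of them form a basis. In that case
$k=\lfloor n/d\rfloor$ and $g=n-r$. Independent samples from any density are almost surely in general position.

Let $P_M$ project onto the column space of $M$. The standard coherence condition is
\begin{equation}\label{eq:coh}
\max_i\|P_Me_i\|^2\le\nu r/n .
\end{equation}
By Lemma \ref{lem:coh}, it follows from the first condition of \cite{TL} and implies $k\ge n/(4\nu r)$.

\begin{remark}
The third condition of \cite{TL} reads $\|P_M(e_i-e_j)\|^4\le\nu r/(4n^2)$. The mean of
$\|P_M(e_i-e_j)\|^2$ over pairs is $2r/(n-1)$, so that condition forces $\nu\ge16r$. The bound of \cite{TL}
is therefore always at least of order $nr^2\log^2n$, whereas \eqref{eq:coh} allows $\nu=1$.
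\end{remark}

\paragraph{Sampling Model}
The configuration is fixed first. Each pair is then measured independently with probability $p\le1$, so
$\Omega\sim G(n,p)$ and $p\binom n2$ distances are expected. Locking is preserved when edges are added.
Also, $G(n,p)$ can be coupled to contain independent graphs $G(n,p_i)$ whenever $\sum p_i\le p$.

\begin{remark}
In \cite{TL}, $m$ pairs are drawn with replacement. Let $m\le\binom n2$. A Poisson number of draws with
mean $m/2$ yields $G(n,p)$ with $p\ge m/(3\binom n2)$, and this number exceeds $m$ with probability at most
$e^{-m/6}$. Theorem \ref{thm:main} thus transfers to that model, with $e^{-m/6}$ added to the failure probability.
\end{remark}

\section{Proof of Main Result}\label{sec:proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every configuration and every $\beta\ge1$, if
\[
p\ge C\beta\left(\frac{\log d}{k}+\frac{\log g}{g}\right),
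\]
then $M$ is the only feasible point of \eqref{eq:sdp} with probability at least $1-(dg)^{-\beta}$.
\end{theorem}

\begin{corollary}\label{cor}
For a larger absolute constant $C$, the same conclusion holds with probability at least $1-n^{-\beta}$ in
each of the following cases.
\begin{enumerate}
\item[(a)] The points are in general position and $p\ge C\beta\,(\log n+r\log(r+1))/n$.
\item[(b)] Condition \eqref{eq:coh} holds and $p\ge C\beta\nu r(\log n)/n$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), $p\le1$ forces $r\le n/2$. So $k\ge n/(2d)$, $g\ge n/2$ and $dg\ge n$. In (b), use
Theorem \ref{thm:main} with $\beta'=2\beta\log n/\log(dg)\ge1$. Since $g\ge k\ge n/(4\nu r)$, the required
rate is at most $C\beta'\log(dg)/k\le8C\beta\nu r(\log n)/n$.
\end{proof}

The proof has a deterministic and a probabilistic part. Theorem \ref{thm:det} lists conditions under which a
graph locks its vertex set. We then show that a sparse random graph meets them after a few vertices are deleted.

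Both parts use rescaled vectors $u_i=\sigma_iAv_i$, where $\sigma_i>0$ and $A$ is invertible. The rescaling
is used only in the analysis. Let $U$ have rows $u_i^T$. For a matrix $f$ of the same shape, put
\[
\tau_{ij}(f)=\langle f_i,u_j\rangle+\langle f_j,u_i\rangle,\qquad \F=\{f:\ U^Tf\text{ is symmetric}\}.
\]
Edges of a multigraph are always counted with multiplicity.

\begin{theorem}\label{thm:det}
Let $H$ be a loopless multigraph on $K$ with degrees at most $D$. Let $U$ have rows $u_i^T$, $i\in K$, with
$\|u_i\|\le1$. Let $\Lambda\ge10^5$ and $h>0$. Then $H$ locks $K$ if the following conditions hold.
\begin{enumerate}
\item[(a)] Every $J\subset K$ with $|J|\le h$ spans at most $2|J|$ edges.
\item[(b)] For every $i$, the sum of $u_ju_j^T$ over the edges $ij$ has its eigenvalues in $[\Lambda-2,3\Lambda]$.
\item[(c)] $\sum_{e\in H}\tau_e(f)^2\ge\Lambda\|f\|_F^2$ for all $f\in\F$.
\item[(d)] Some symmetric $S$, supported on the diagonal and the edges, satisfies $y^TSy\ge\frac12\|y\|^2$ on
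$\ker U^T$, $\|SU\|_{2,\infty}\le2$ and $\|SU\|_F^2\le h/D^3$.
\end{enumerate}
\end{theorem}

A stress matrix would have $SU=0$. Condition (d) allows a small fraction of the rows of $SU$ to be of order
one, which is the error caused by deleting vertices.

\subsection{Proof of Theorem \ref{thm:det}}

For edge weights $y$, let $Y(y)=\sum_{e=ij}y_e(e_ie_j^T+e_je_i^T)$ and $\A y=Y(y)U$. The range of $\A$ lies
in $\F$, and $(\A^*f)_e=\tau_e(f)$. By (b), $\|\A\|^2\le6\Lambda$. By (c), every $a\in\F$ equals $\A y$ for
some $y$ with $\|y\|^2\le\|a\|_F^2/\Lambda$.

Call $a\in\F$ \emph{$\rho$-small} if $\|a\|_{2,\infty}\le\rho$ and $\|a\|_F^2\le\rho^2h/(4D^3)$. We claim that
for such $a$ there are weights $\bar y$ with
\begin{equation}\label{eq:claim}
\|Y(\bar y)\|\le9\rho/\sqrt\Lambda\qquad\text{and}\qquad a-\A\bar y\ \text{ is $(\rho/2)$-small.}
\end{equation}

Take $y$ as above and write $y=y'+y''$, where $y'$ keeps the entries of modulus at most
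$\rho/(D\sqrt\Lambda)$. The degree bound gives $\|Y(y')\|\le\rho/\sqrt\Lambda$ and
$\|\A y'\|_{2,\infty}\le\rho$. Hence $a'=\A y''=a-\A y'$ satisfies
\[
\|a'\|_{2,\infty}\le2\rho,\qquad\|a'\|_F^2\le6\|a\|_F^2 .
\]
At most $h/(4D)$ entries of $y''$ are nonzero. So $a'$ is supported on a set $J_0$ of at most $h/(2D)$ rows.
Let $J$ consist of $J_0$ and its neighbors. Then $|J|\le h$.

By (a) and Hall's theorem, each edge inside $J$ can be assigned to one of its ends so that no vertex receives
more than two edges. For $i\in J_0$, let $E_i$ be the set of edges at $i$ assigned to their other end. These
sets are disjoint, and (b) gives $\Sigma_i=\sum_{ij\in E_i}u_ju_j^T\succeq\frac\Lambda2I$. Put
$z_e=\langle a'_i,\Sigma_i^{-1}u_j\rangle$ for $e=ij\in E_i$, and $z_e=0$ on all other edges. Then
\[
\sum_{e=ij\in E_i}z_eu_j=a'_i,\qquad\sum_{e\in E_i}z_e^2\le\frac{2\|a'_i\|^2}{\Lambda}\le\frac{8\rho^2}\Lambda .
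\]
Row $j$ of $a''=a'-\A z$ is therefore $-\sum z_eu_i$, summed over the at most two edges $e=ij$ assigned to
$j$. This gives $\|a''\|_{2,\infty}^2\le32\rho^2/\Lambda$ and
$\|a''\|_F^2\le2\|z\|^2\le24\|a\|_F^2/\Lambda$. So $a''$ is $(\rho/2)$-small.

Moreover $Y(z)=Z+Z^T$ with $Z=\sum_i\sum_{e=ij\in E_i}z_ee_ie_j^T$. By the Cauchy--Schwarz inequality,
\[
\|Zx\|^2\le\frac{8\rho^2}\Lambda\sum_i\sum_{ij\in E_i}x_j^2\le\frac{16\rho^2}{\Lambda}\|x\|^2 .
\]
Thus $\bar y=y'+z$ satisfies \eqref{eq:claim}.

By (d), $SU$ is $2$-small. Iterating \eqref{eq:claim} and summing gives a symmetric $Y$, supported on the
edges, with $YU=SU$ and $\|Y\|\le36/\sqrt\Lambda\le1/4$. Hence $S^*=S-Y$ is positive semidefinite, and its
kernel is the column space of $U$.

Now let $\p'$ have the same edge lengths as $\p$. The matrix
\[
\Delta_{ij}=\sigma_i\sigma_j\big(\|\p_i-\p_j\|^2-\|\p'_i-\p'_j\|^2\big),\qquad i,j\in K,
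\]
vanishes on the diagonal and on the edges. It can be written as $\Delta=Q+\phi U^T+U\phi^T$, where
\[
Q_{ij}=2\sigma_i\sigma_j\langle\p'_i,\p'_j\rangle,\qquad
\phi_i=\sigma_iA^{-T}\big(\|\p_i\|^2-\|\p'_i\|^2,\,-\p_i\big).
\]
So $0=\Tr(S^*\Delta)=\Tr(S^*Q)$. As $Q\succeq0$, its range lies in the column space of $U$. Therefore
$\Delta=fU^T+Uf^T$ for some $f$. The orthogonal complement of $\F$ consists of the matrices $UT$ with $T$
skew, and these contribute nothing to $fU^T+Uf^T$. We may thus take $f\in\F$. Since $\tau_e(f)=0$ on every
edge, (c) gives $f=0$ and $\Delta=0$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}

We first work on the union of $k$ disjoint bases, relabeled as $[N]$ with $N=kd$. Until the end of
Lemma \ref{lem:core}, $k$ need not be maximal and $d=1$ is allowed. By Lemma \ref{lem:scale}, the rescaling
can be chosen so that
\begin{equation}\label{eq:frame}
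U^TU=\kappa I,\qquad\|u_i\|\le1,\qquad\kappa=k/2 .
\end{equation}
Put $\Lambda=10^{12}q$ and $D=8\Lambda d$, where $q$ is the least positive integer for which $2^q\ge D^{12}$.
Then $q=O(\log2d)$. Assume that $\kappa\ge\Lambda$.

Let $\delta^\ell_{ij}$, for $i,j\in[N]$ and $\ell\ge1$, be independent Bernoulli variables of mean $1/\kappa$.
We call $(\delta_{ij}^\ell)_{j\in[N]}$ the $\ell$th \emph{batch} of row $i$. The multigraph $H$ has one edge
$ij$ for each $\delta^\ell_{ij}=1$ with $i\ne j$ and $\ell\le\Lambda$.

The construction of $S$ uses the following inequality. Call a random vector \emph{admissible} if it is a finite
sum of independent centered vectors of norm at most $1$.

\begin{theorem}[Pinelis and Sakhanenko \cite{PS}]\label{thm:ps}
An admissible vector $z$ satisfies $\E\cosh\|z\|\le\exp(\E\|z\|^2)$.
\end{theorem}

Let $\psi=\log\cosh$. For independent admissible $z_i$ and weights $\omega_i\in[0,1]$, the inequalities of
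Jensen and Markov give
\begin{equation}\label{eq:tail}
\Pr\Big[\sum_i\omega_i\psi(\|z_i\|)>\sum_i\omega_i\E\|z_i\|^2+\kappa\Big]\le e^{-\kappa}.
\end{equation}
For $y\ge0$ we have $\psi(y)\ge y-1$. We also have $\psi(y)\ge y^2/(2+2y)$, because $\tanh y\ge y/(1+y)$.

\begin{lemma}\label{lem:golf}
There are a random symmetric matrix $S$ and a random set $B_1$, with $\E|B_1|\le DN2^{-q}$, for which the
following hold with probability at least $1-D^{-10}$.
\begin{enumerate}
\item[(i)] If $i\notin B_1$, then $\|(SU)_i\|\le D^{-11}$, and for $j\neq i$ the entry $|S_{ij}|$ is at most
half the number of edges $ij$ in $H$.
\item[(ii)] If $y$ vanishes on $B_1$ and $U^Ty=0$, then $y^TSy\ge\frac12\|y\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The scheme.} Let $L_t=10^8(1+q2^{-t})$, $c_t=2^{-t}/(2L_0)$ and $P=UU^T/\kappa$. Note that
$L_{t+1}\ge L_t/2$ and $\sum_{t<q}L_t\le3\cdot10^8q$. Start with $S_0=I$. In round $t=0,\dots,q-1$, put
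\[
b=c_t^{-1}(I-P/2)S_tU .
\]
Row $i$ has an integer $s_i=s_i^t\ge1$, determined by the earlier rounds. We maintain, for all $j$,
\begin{equation}\label{eq:inv}
\|b_j\|\le s_j,\qquad\sum_i\frac{\langle b_i,u_j\rangle^2}{s_i}\le L_t\kappa,\qquad
\sum_is_i\langle u_i,u_j\rangle^2\le L_t\kappa .
\end{equation}
Initially $b=L_0U$, so \eqref{eq:inv} holds with $s_i^0=L_0$. If \eqref{eq:inv} ever fails, we stop and regard
all later terms as zero.

Row $i$ now reveals its next $s_i$ unused batches. Summing over them, define
\[
Y_{ij}=\frac{\langle b_i,u_j\rangle}{s_i}\sum_\ell\delta_{ij}^\ell,\qquad S_{t+1}=S_t-c_t(Y+Y^T).
\]
Given the past, $Y$ has mean $bU^T/\kappa$. Let $\Xi=Y-bU^T/\kappa$, $x=\Xi U$ and $w=\Xi^TU$. Since
$U^TS_tU$ is symmetric, $c_t(bU^T+Ub^T)U/\kappa=S_tU$. Hence
\begin{equation}\label{eq:res}
S_{t+1}U=-c_t(x+w).
\end{equation}
The next batch counts are
\[
s_i^{t+1}=\big\lceil500(\sqrt{L_t}+\|x_i\|+\|w_i\|)\big\rceil .
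\]

\emph{Preservation of \eqref{eq:inv}.} Condition on the past. The entries of $\Xi$ are independent, and
$\E\Xi_{ij}^2\le\langle b_i,u_j\rangle^2/(\kappa s_i)$. Thus
\begin{equation}\label{eq:var}
\sum_j\E\Xi_{ij}^2\le s_i,\qquad\sum_i\E\Xi_{ij}^2\le L_t .
\end{equation}
Let $z$ be $x$ or $w$. Its rows are independent and admissible. Fix $j$ and put
$\omega_i=\langle u_i,u_j\rangle^2$, so that $\sum\omega_i\le\kappa$. By \eqref{eq:inv} and \eqref{eq:var},
each of
\[
\sum_i\E\langle z_i,u_j\rangle^2,\qquad\sum_i\omega_i\E\|z_i\|^2,\qquad\E\|U^Tzu_j\|^2
\]
is at most $L_t\kappa$. Apply \eqref{eq:tail} three times: to the scalars $\langle z_i,u_j\rangle$, to the
vectors $z_i/\sqrt{L_t}$ with weights $\omega_i$, and to the single admissible vector $U^Tzu_j/\sqrt{L_t}$.
Except with probability $6Ne^{-\kappa}$, for all $j$ and both choices of $z$,
\begin{equation}\label{eq:three}
\sum_i\frac{\langle z_i,u_j\rangle^2}{1+\|z_i\|}\le4L_t\kappa,\qquad
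\sum_i\omega_i\|z_i\|\le3\sqrt{L_t}\,\kappa,\qquad\|U^Tzu_j\|\le3\sqrt{L_t}\,\kappa .
\end{equation}
By \eqref{eq:res}, the next value of $b$ is $b'=-2x-2w+U\Gamma$, where $\Gamma=U^T(x+w)/\kappa$ is symmetric.
By \eqref{eq:three}, $\|\Gamma u_j\|\le6\sqrt{L_t}$, and so
$\sum_i\langle\Gamma u_i,u_j\rangle^2=\kappa\|\Gamma u_j\|^2\le36L_t\kappa$. It follows that
$\|b'_j\|\le s_j^{t+1}$ and
\[
\sum_i\frac{\langle b'_i,u_j\rangle^2}{s_i^{t+1}}\le\frac{3(16+16+36)}{500}L_t\kappa,\qquad
\sum_is_i^{t+1}\omega_i\le3501\sqrt{L_t}\,\kappa .
\]
Both right sides are at most $L_t\kappa/2\le L_{t+1}\kappa$. So the scheme completes except with probability
$6Nqe^{-\kappa}\le12dq\Lambda e^{-\Lambda}\le D^{-10}$. We take $S=S_q$.

\emph{The number of batches.} Let $\bar s_i=\sum_{t\le q}s_i^t$ and $\theta=10^{-3}$. By Theorem \ref{thm:ps}
and \eqref{eq:var}, the exponentials of the partial sums of
\[
\sum_t\big[\psi(\theta\|x_i^t\|)-\theta^2s_i^t\big]\qquad\text{and}\qquad\sum_t\big[\psi(\|w_i^t\|)-L_t\big]
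\]
are supermartingales. So, except with probability $2e^{-y}$,
\[
\sum_t\|x_i^t\|\le\theta\bar s_i+(q+y)/\theta,\qquad\sum_t\|w_i^t\|\le3\cdot10^8q+q+y .
\]
For $y\ge q$, the definition of $s_i^{t+1}$ then gives $\bar s_i\le\bar s_i/2+4\cdot10^{11}y$. Hence
$\Pr[\bar s_i>10^{12}y]\le2e^{-y}$ for $y\ge q$, and $\E(\bar s_i-\Lambda)_+\le2\Lambda e^{-q}$.

Place in $B_1$ every $i$ with $\bar s_i>\Lambda$, and every $j$ with $\delta_{ij}^\ell=1$ in a used batch of
index $\ell>\Lambda$. A batch is selected before it is revealed, and it contains $N/\kappa=2d$ ones on average.
So this adds at most $(2+4d\Lambda)Ne^{-q}$ vertices in expectation. Each used variable changes an off-diagonal
entry by at most $c_0\le1/2$. For $i\notin B_1$, \eqref{eq:res} gives
$\|(SU)_i\|\le c_qs_i^q\le2^{-q}\Lambda$. This proves (i).

\emph{Positivity.} On $\ker U^T$, the quadratic form of $S$ equals that of $I-W$, where
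$W=\sum_tc_t(\Xi^t+(\Xi^t)^T)$. Reveal the used variables one at a time; their number has a deterministic
bound. Then $4W$ is a sum of martingale differences
\[
4c_t\frac{\langle b_i,u_j\rangle}{s_i}(\delta^\ell_{ij}-\kappa^{-1})(e_ie_j^T+e_je_i^T),
\]
each of norm at most $4/L_0\le1/(16q)$. Their predictable variation $V$ is diagonal. By \eqref{eq:var},
$V_{ii}\le32c_0^2(\bar s_i+3\cdot10^8q)$, which is at most $1/(16q)$ if $\bar s_i\le\Lambda$. Add to $B_1$ the
set given by Lemma \ref{lem:freed}, whose expected size is at most $N2^{-q}$. Then $4W\preceq2I$ outside
$B_1$, which proves (ii). In total, $\E|B_1|\le(3+4d\Lambda)N2^{-q}\le DN2^{-q}$.
\end{proof}

The next lemma combines this matrix with Theorem \ref{thm:det}. Its sampling rate contains no factor $\log N$.

\begin{lemma}\label{lem:core}
Consider the union of $k$ disjoint affine bases. If $1\ge p\ge C_1\log(2d)/k$, then $G(N,p)$ locks a set
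containing all but at most $k/2$ of these $N=kd$ points, with probability at least $1-N^{-10}$.
\end{lemma}

\begin{proof}
Choose $C_1$ so that $C_1\log(2d)\ge1280\Lambda$. Then $p\le1$ implies $\kappa\ge\Lambda$. Put $h=N/D^3$.

\emph{Small sets.} The expected number of sets of size $s\le h$ that span at least $2s$ edges of $H$ is at most
\[
\Big(\frac{eN}s\Big)^s\Big(\frac{e\Lambda s}{2\kappa}\Big)^{2s}
=\Big(\frac{e^3\Lambda^2d^2s}N\Big)^s\le(3D)^{-s}.
\]
So $H$ satisfies condition (a) of Theorem \ref{thm:det} except with probability $1/(2D)$.

\emph{Neighborhoods.} We use the matrix Chernoff bound \cite{Tropp}. Suppose a sum of independent positive
semidefinite $d\times d$ matrices of norm at most $1$ has a mean with spectrum in $[\mu_-,\mu_+]$, and let
$0<\epsilon<1$. Then the sum has its spectrum in $[(1-\epsilon)\mu_-,(1+\epsilon)\mu_+]$ except with
probability $2de^{-\epsilon^2\mu_-/3}$.

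For fixed $i$, the mean of $\sum_{ij\in H}u_ju_j^T$ is $2\Lambda(I-u_iu_i^T/\kappa)$. So this sum has its
spectrum in $[\Lambda,3\Lambda]$ except with probability $2de^{-\Lambda/10}$. The degree of $i$ is binomial
with mean at most $D/2$, so $\E[\deg(i)1_{\deg(i)>D}]\le De^{-D/6}$. Let $B_2$ contain the vertices that
violate the spectral bound, the vertices of degree above $D$, and all neighbors of the latter. Then
$\E|B_2|\le3DN2^{-q}$.

\emph{Injectivity.} View $\tau_{ij}$ as a vector in $(\R^d)^N$. For $i\ne j$ its squared norm is at most $2$.
Also
\begin{equation}\label{eq:tau}
\sum_{i,j}\tau_{ij}(f)^2=2\kappa\|f\|_F^2+2\Tr\big((U^Tf)^2\big)\le4\kappa\|f\|_F^2 .
\end{equation}
Apply Lemma \ref{lem:freed} to the matrices $\frac4\Lambda(\kappa^{-1}-\delta_{ij}^\ell)\tau_{ij}\tau_{ij}^T$
with $i\ne j$ and $\ell\le\Lambda$. Their norms are at most $8/\Lambda$, and $V\preceq(128/\Lambda)I$. We
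obtain a set $B_3$ with $\E|B_3|\le dN2^{-q}$ such that every $f\in\F$ vanishing on $B_3$ satisfies
\begin{equation}\label{eq:inj}
\frac1\Lambda\sum_{e\in H}\tau_e(f)^2\ge\frac1\kappa\sum_{i\ne j}\tau_{ij}(f)^2-\frac12\|f\|_F^2
\ge\Big(\frac32-\frac4\kappa\Big)\|f\|_F^2 .
\end{equation}
Here the trace in \eqref{eq:tau} is nonnegative, and the terms with $i=j$ sum to at most $4\|f\|_F^2$.

The set $B_0=B_1\cup B_2\cup B_3$ has expected size at most $ND^{-10}$. So, with probability at least $1-1/D$,
condition (a) and the conclusions of Lemma \ref{lem:golf} hold and $|B_0|\le ND^{-8}$. Assume this event.

\emph{Pruning.} Let $Z$ be any set of at most $ND^{-8}$ vertices. Start from $B=B_0\cup Z$, of size $s$. While
some vertex outside $B$ has at least three edges to $B$, add it to $B$. After $2s+1$ additions, a set of
$3s+1\le h$ vertices would span at least $6s+3$ edges, contrary to (a). (For $s=0$ nothing is added.) So the
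process stops with $|B|\le6ND^{-8}\le k/2$.

Let $K=[N]\setminus B$. Each vertex of $K$ has at most two edges to $B$. Hence the multigraph induced on $K$
satisfies (b). It satisfies (c) by \eqref{eq:inj}, since the edges to $B$ contribute at most $2\|f\|_F^2$ when
$f$ is supported on $K$.

For (d), restrict $S$ and $U$ to $K$. The bound on the quadratic form is Lemma \ref{lem:golf}(ii). Row $i$ of
the restricted product is $(SU)_i-\sum_{j\in B}S_{ij}u_j$. The last sum has norm at most $1$. It is nonzero
for at most $D|B|$ rows, because every neighbor of a vertex of $K$ has degree at most $D$. So the rows have norm
at most $2$, and the squared Frobenius norm is at most $2ND^{-22}+12ND^{-7}\le h/D^3$. By
Theorem \ref{thm:det}, the edges inside $K$ lock $K$.

\emph{Improving the probability.} Call a graph on $[N]$ \emph{robust} if, after the edges at any set of at most
$ND^{-8}$ vertices are removed, it still locks a set of size at least $N-k/2$. The simple graph underlying $H$
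is $G(N,p_0)$ with $p_0\le4\Lambda/k$. We have shown that it is robust with probability at least $1-1/D$. If
$N\le D^{32}$, it therefore locks a set of size at least $N-k/2$ except with probability $N^{-1/32}$.

If $N>D^{32}$, encode the graph by $N$ independent coordinates, the $i$th listing the edges from $i$ to earlier
vertices. The bounded differences inequality \cite{McD} gives
$\Pr[\mathcal R]\Pr[\operatorname{dist}(\cdot,\mathcal R)\ge t]\le e^{-t^2/N}$ for any event $\mathcal R$ and
the Hamming distance. Let $\mathcal R$ be robustness and $t=ND^{-8}$. A graph within distance $t$ of a robust
graph locks a set of the required size. So the failure probability is at most $2e^{-\sqrt N}\le N^{-1/32}$ here too.

Finally, $G(N,p)$ contains $320$ independent copies of $G(N,p_0)$, and one success is enough.
\end{proof}

We return to the whole configuration, with $d\ge2$, and attach the remaining points.

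\begin{lemma}\label{lem:all}
Let $0<\eta\le1$ and $t\ge0$. If
\[
p\ge\frac{C_2\log d}{\eta k}+\frac{(1+\eta)t}g,
\]
then $\Omega$ locks $[n]$ except with probability $(kd)^{-10}+d^{-10}ge^{-t}$.
\end{lemma}

\begin{proof}
For large $C_2$, the graph $\Omega$ contains independent random graphs $G_1,G_2,G_3$ with rates
\[
p_1=\frac{C_1\log(2d)}k,\qquad p_2=\frac{2\log(4d/\eta)}k,\qquad p_3=\frac{(1+\eta)t}g+\frac{60\log d}{\eta k}.
\]
By Lemma \ref{lem:core}, except with probability $(kd)^{-10}$, the graph $G_1$ locks a set $K$ that contains at
least $k/2$ disjoint bases. Condition on $G_1$.

Let $K'$ consist of $K$ and all $j\notin K$ whose $G_2$-neighbors in $K$ contain a basis. By
Lemma \ref{lem:tri}, $K'$ is locked. By Lemma \ref{lem:span}(a), each $j\notin K$ belongs to $K'$ with
probability at least $1-\eta/4$. These events depend on disjoint sets of edges, so they are independent.

For fixed $i$, each $j\ne i$ is thus a $G_3$-neighbor of $i$ in $K'$ independently, with probability at least
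$\lambda=(1-\eta/4)p_3\in[1/g,1]$. Apply Lemma \ref{lem:span}(b) with $\eta/4$. The probability that some $v_i$
is outside the span of these neighbors is at most
\[
e^2gd\exp\Big(-(1-\eta/4)^2gp_3+\frac{4g(1+\log d)}{\eta k}\Big)\le e^2gd\,e^{-t-18\log d}\le d^{-10}ge^{-t}.
\]
We used $(1-\eta/4)^2(1+\eta)\ge1$, $1+\log d\le3\log d$ and $g\ge k$. Lemma \ref{lem:tri} finishes the proof.
\end{proof}

Take $\eta=1$ and $t=2\log g$. By \eqref{eq:kg}, $dg\le(kd)^2$, so the failure probability is at most $1/(dg)$.
Under the hypothesis of Theorem \ref{thm:main}, $\Omega$ contains $\lceil\beta\rceil$ independent graphs of
this rate. They all fail with probability at most $(dg)^{-\beta}$. This proves
Theorem \ref{thm:main}.\hfill$\square$

\section{Phase transition}\label{sec:phase}

Call the data \emph{ambiguous} if a second configuration in $\R^r$, not congruent to the first, has the same
measured distances. No method can tell the two apart. In this section the configuration and $r$ may vary with $n$.

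\subsection{Arbitrary configurations}

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] If $g\ge2$ and the data are unambiguous with probability at least $1/2$, then
$p\ge c\,(1/k+(\log g)/g)$.
\item[(b)] Suppose $d\log d=o(\log g)$, and fix $0<\epsilon<1$. If $p\ge(1+\epsilon)(\log g)/g$, then with high
probability $M$ is the only feasible point of \eqref{eq:sdp}. If $p\le(1-\epsilon)(\log g)/g$, then with high
probability the data are ambiguous.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a hyperplane that misses exactly $g$ points. If the graph on these points is disconnected, reflect one of
its components in the hyperplane. This preserves the measured distances and changes the distances to the other
components. Since $G(g,p)$ has the sharp connectivity threshold $(\log g)/g$ \cite{Bol}, we obtain the second
half of (b) and the term $(\log g)/g$ in (a).

For the term $1/k$, let $F$ attain the minimum $\rho<k+1$ in \eqref{eq:edm}. By minimality, a subspace
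$F'\supset F$ contains at most $\rho(\dim F'-\dim F)$ of the $n_F$ vectors outside $F$. Keep each of those
vectors with probability $p$, and let $F'$ be spanned by $F$ and the kept vectors. On average $F'$ contains at
most $\rho pn_F$ of them. Hence some $v_i$ lies in the span of its neighbors with probability at most $\rho p$.
When it does not, reflect $\p_i$ in a hyperplane that contains its neighbors and misses $\p_i$. As $g\ge2$, this
changes some distance. So $(k+1)p\ge1/2$.

For the first half of (b), note that $(\log d)/k\le(d\log d)/g=o((\log g)/g)$. Lemma \ref{lem:all} applies with
$\eta=\epsilon/4$ and $t=(1+\eta)\log g$. The failure probability is at most $g^{-10}+g^{-\eta}$, which tends to zero.
\end{proof}

A small value of $g$ prevents only the recovery of a few points.

\begin{theorem}\label{thm:most}
Fix $0<\epsilon<1/2$. If $p\ge Cd\log(d/\epsilon)/(\epsilon n)$, then, for any configuration, $\Omega$ locks a
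set of at least $(1-\epsilon)n$ points with high probability.
\end{theorem}

\begin{proof}
Let $k'=\lfloor\epsilon n/(2d)\rfloor$. Since $p\le1$, we have $k'\ge\epsilon n/(4d)\ge\log d$, so $k'\to\infty$.
Choose $J\subset[n]$ to maximize $|J|-k'\rank J$, where $\rank J=\dim\spn\{v_i:i\in J\}$. Then
$|J|\ge n-k'd\ge(1-\epsilon/2)n$. Also $|J\setminus J'|\ge k'(\rank J-\rank J')$ for all $J'\subset J$. By
\eqref{eq:edm}, $J$ contains $k'$ disjoint bases of its affine hull.

Apply Lemma \ref{lem:core} inside that hull. With high probability it gives a locked set containing at least
$k'/2$ disjoint bases. By Lemmas \ref{lem:tri} and \ref{lem:span}(a), an independent graph of rate
$2\log(4d/\epsilon)/k'$ attaches each other point of $J$ independently, with probability at least
$1-\epsilon/4$. By Hoeffding's inequality, with high probability at most $\epsilon n/2$ points of $J$ are left out.
\end{proof}

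\subsection{Points in general position}

\begin{theorem}\label{thm:hit}
There is an absolute constant $c>0$ with the following property. Let the points be in general position, with
$d\log d\le c\log n$. Reveal the distances one by one in uniformly random order, and stop when every point has
at least $r+1$ known distances. With high probability, $M$ is then the only feasible point of \eqref{eq:sdp}.
At every earlier step the data are ambiguous.
\end{theorem}

For fixed $r$, this happens after $\frac n2(\log n+(r+o(1))\log\log n)$ distances with high probability \cite{Bol}.

\begin{proof}
A point with at most $r$ neighbors can be reflected in a hyperplane that contains them and misses it. Since
$g\ge2$, this proves the last statement.

Give the pairs independent uniform times in $[0,1]$, and let $G_p$ be the graph at time $p$. Let $\tau$ be the
stopping time and $p_\pm=(1\pm0.1)(\log n)/n$. Take $c$ so small that $d\le0.005\log n$. Call a vertex
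\emph{low} if its degree in $G_{p_-}$ is at most $0.01\log n$. Define $\epsilon_0$ by
$440e\epsilon_0=e^{-1600}$. The following statements hold with high probability.
\begin{enumerate}
\item $p_-<\tau\le p_+$. Indeed, $G_{p_-}$ has an isolated vertex \cite{Bol}. A binomial variable of mean $\mu$
is at most $a<\mu$ with probability at most $e^{-\mu}(e\mu/a)^a$. So a given vertex of $G_{p_+}$ has degree at
most $0.01\log n$ with probability $O(n^{-1.04})$.
\item No two low vertices are within distance two in $G_{p_+}$. By the same bound, each end of a given path with
one or two edges has at most $0.01\log n$ neighbors off the path in $G_{p_-}$ with probability $O(n^{-0.8})$.
These events are independent of each other and of the edges of the path. The expected number of offending paths
is thus $O(n^{-0.6}\log^2n)$.
\item No set of size $1\le s\le\epsilon_0n$ spans $s(\log n)/800$ or more edges of $G_{p_+}$. The expected
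number of such sets of size $s$ is at most $n^s(440es/n)^{s(\log n)/800}\le n^{-s}$.
\item $G_{p_-}$ locks a set of at least $(1-\epsilon_0)n$ points. This is Theorem \ref{thm:most} for small $c$.
\end{enumerate}
Extend the set in 4) to a maximal set locked by $G_\tau$, and let $J$ be its complement. By Lemma \ref{lem:tri}
and general position, each vertex of $J$ has at most $r$ neighbors outside $J$. So it has a neighbor in $J$. By
2), such neighbors of low vertices are distinct and are not low. Hence at least half of $J$ is not low. Each of
these vertices has at least $0.005\log n$ neighbors in $J$. So $J$ spans at least $|J|(\log n)/800$ edges, and
3) shows that $J$ is empty.
\end{proof}

\section{Conclusion}

The semidefinite program for EDG needs no coherence condition. In fixed dimension it succeeds at the sampling
rate at which the data stop being ambiguous, and for points in general position it succeeds at the same sample.
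Two limitations remain. For points in general position with $r$ much larger than $\log n/\log\log n$, we do not
know whether the term $nr\log r$ can be reduced to $nr$. Also, the results concern exact distances. Any error
bound under noise has to depend on metric quantities, which $k$ and $g$ do not measure. We have not tried to
optimize the absolute constants.

\appendix

The first lemma is an approximate form of the scaling theorem of \cite{Barthe,For}. We include its short proof.

\begin{lemma}\label{lem:scale}
If $v_1,\dots,v_N$ is a union of $k$ disjoint bases of $\R^d$, then some rescaling $u_i=\sigma_iAv_i$ satisfies
\eqref{eq:frame}.
\end{lemma}
\begin{proof}
For $t\in\R^N$, let $\Sigma=\sum e^{t_i}v_iv_i^T$ and $\Phi(t)=\log\det\Sigma-\frac1k\sum t_i$. For each of the
$k$ bases $J$, we have $\det\Sigma\ge\det(v_i:i\in J)^2\exp(\sum_{i\in J}t_i)$. Averaging the logarithms shows
that $\Phi$ is bounded below. A smooth function that is bounded below has points of arbitrarily small gradient.
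Since $\partial_i\Phi=e^{t_i}v_i^T\Sigma^{-1}v_i-1/k$, some $t$ has $e^{t_i}v_i^T\Sigma^{-1}v_i\le2/k$ for all
$i$. Take $u_i=\sqrt{k/2}\,e^{t_i/2}\Sigma^{-1/2}v_i$.
\end{proof}

Let $w_{ij}=(e_i-e_j)(e_i-e_j)^T$ and $\mathcal P_TX=X-(I-P_M)X(I-P_M)$. As noted in \cite[Section II]{TL}, the
first coherence condition of that paper implies $\|\mathcal P_Tw_{ij}\|_F^2\le2\nu r/n$ for all $i\neq j$.

\begin{lemma}\label{lem:coh}
This bound implies \eqref{eq:coh}, and \eqref{eq:coh} implies $k\ge n/(4\nu r)$.
\end{lemma}
\begin{proof}
With $x=\|P_M(e_i-e_j)\|^2\le2$, we have $\|\mathcal P_Tw_{ij}\|_F^2=4-(2-x)^2\ge2x$. So $x\le\nu r/n$. Since
$P_M\mathbf 1=0$, the vector $P_Me_i$ is the average over $j$ of $P_M(e_i-e_j)$. This gives \eqref{eq:coh}.

Next, \eqref{eq:coh} forces $\nu\ge1$. Apply a linear map so that $\sum v_iv_i^T=I$. Then
$\|v_i\|^2=1/n+\|P_Me_i\|^2\le2\nu r/n$. Projecting onto $F^\perp$ and taking traces gives
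$\codim F\le2\nu r\,n_F/n$ for every subspace $F$. By \eqref{eq:edm},
$k\ge\max(1,\lfloor n/(2\nu r)\rfloor)\ge n/(4\nu r)$.
\end{proof}

\begin{lemma}\label{lem:freed}
Let $q$ be a positive integer, and divide $\R^{Nb}$ into $N$ blocks of $b$ coordinates. Let $X_1,\dots,X_T$ be
symmetric martingale differences with $\|X_t\|\le1/(16q)$. Suppose that the nonzero rows and columns of $X_t$ lie
in at most two blocks, which are known before step $t$. Put $V=\sum_t\E_{t-1}X_t^2$. Then there is a random set
$B$ of blocks, with $\E|B|\le Nb2^{-q}$, such that
\[
\sum_tX_t\preceq I+16qV\qquad\text{on the vectors that vanish on }B .
\]
\end{lemma}
\begin{proof}
We use two trace inequalities for $F,G\succeq0$. The Lieb--Thirring inequality \cite{Bha} is
$\Tr(G^{1/2}FG^{1/2})^q\le\Tr(G^qF^q)$. McCarthy's inequality \cite{McC} is $\Tr(F+G)^q\ge\Tr F^q+\Tr G^q$.

Let $\theta=16q$ and start with $B=\emptyset$. At time $t$, consider the principal submatrix outside $B$ of
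$I+\sum_{s\le t}(\theta\,\E_{s-1}X_s^2-X_s)$. We maintain that it is positive definite and that every diagonal
block of its inverse $G$ has norm at most $2$. We show that $\Tr G^q+2^q|B|$ is a supermartingale. Its initial
value is $Nb$, so the lemma follows.

Let $X$ and $Q$ be the restrictions of $X_{t+1}$ and $\E_tX_{t+1}^2$ to the complement of $B$. Then $\E_tX=0$,
$\E_tX^2\preceq Q$ and $\|Q\|\le\theta^{-2}$. The submatrix of $G$ on the two relevant blocks has norm at most
$4$. So $Z=G^{1/2}(X-\theta Q)G^{1/2}$ satisfies
\[
\|Z\|\le\frac1{2q},\qquad\E_tZ=-\theta G^{1/2}QG^{1/2},\qquad
\E_tZ^2\preceq4G^{1/2}(Q+\theta^2Q^2)G^{1/2}\preceq8G^{1/2}QG^{1/2}.
\]
The updated matrix is positive definite, with inverse $G'=G^{1/2}(I-Z)^{-1}G^{1/2}$. For $|z|\le1/(2q)$ we have
$(1-z)^{-q}\le1+qz+2q^2z^2$, since the $j$th Taylor coefficient is at most $q^j$. By the Lieb--Thirring inequality,
\[
\E_t\Tr(G')^q\le\Tr\big(G^q(I+q\,\E_tZ+2q^2\,\E_tZ^2)\big)\le\Tr G^q .
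\]
If some block now has $\|G'_{ii}\|>2$, add it to $B$. The new inverse, padded with zeros, is $G'-F$ with
$F=G'_{\cdot i}(G'_{ii})^{-1}G'_{i\cdot}\succeq0$. Since $F_{ii}=G'_{ii}$, we have $\|F\|>2$. By McCarthy's
inequality, the deletion lowers the trace of the $q$th power by at least $2^q$. Repeat until no such block is left.
\end{proof}

\begin{lemma}\label{lem:span}
Suppose $v_1,\dots,v_n$ contain $k$ disjoint bases of $\R^d$, and at least $g$ of them lie outside every proper
subspace. Let $R$ contain each index independently, with probability at least $1-e^{-\lambda}$.
\begin{enumerate}
\item[(a)] The vectors indexed by $R$ fail to span $\R^d$ with probability at most $de^{-k\lambda}$.
\item[(b)] If $1/g\le\lambda\le1$ and $0<\eta<1$, then
\[
\sum_i\Pr\big[v_i\notin\spn\{v_j:j\in R\setminus\{i\}\}\big]
\le e^2gd\exp\Big(-(1-\eta)g\lambda+\frac{g(1+\log d)}{\eta k}\Big).
\]
\end{enumerate}
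\end{lemma}
\begin{proof}
By monotonicity, we may let the indices arrive at independent exponential times of rate $1$ and take $R$ to be the
set present at time $\lambda$. At time $t$, let $s_t$ be the codimension of the span and $n_t$ the number of vectors
outside it. Then $s_t$ drops by one at rate $n_t$, and $n_t\ge\max(g,ks_t)$ while $s_t>0$. So
$\frac{d}{dt}\E s_t=-\E n_t\le-k\,\E s_t$, which proves (a).

The time $T$ at which $s_t$ reaches zero is stochastically dominated by a sum of independent exponential variables
of rates $\max(g,ks)$, $s=1,\dots,d$. Since $(1-x)^{-1}\le e^{x/\eta}$ for $0\le x\le1-\eta$,
\[
\E e^{(1-\eta)gT}\le\exp\Big(\sum_{s=1}^d\frac g{\eta ks}\Big)\le\exp\Big(\frac{g(1+\log d)}{\eta k}\Big).
\]
The sum in (b) equals $e^\lambda\E n_\lambda$. As $n_t$ is nonincreasing,
\[
\E n_\lambda\le g\int_{\lambda-1/g}^\lambda\E n_t\,dt\le g\,\E s_{\lambda-1/g}\le gd\,\Pr[T>\lambda-1/g].
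\]
Markov's inequality applied to $e^{(1-\eta)gT}$ now gives (b).
\end{proof}

\end{document}
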